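\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\nueff}{\nu_{\mathrm{eff}}}

\begin{document}

\title{A short proof of the Edwards--Wilkinson limit\\ of the KPZ equation in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dunlap, Gu, Ryzhik and Zeitouni on the Gaussian fluctuations of the KPZ equation, and of general functions of the stochastic heat equation, in $d\ge3$. One application of the ordinary Gaussian Poincar\'e inequality reduces the problem to the linear equation. No second Malliavin derivative, local limit theorem or rate of convergence is needed.
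\end{abstract}

\section{Introduction}

\subsection{The main result}

Let $d\ge3$ and $\beta>0$, and let $u$ be the It\^o solution of
\begin{equation}\label{e.she}
\partial_tu=\frac12\Delta u+\beta V(t,x)u,\qquad u(0,\cdot)\equiv1,\qquad
V(t,x)=\int_{\R^d}\varphi(x-y)\dot W(t,y)\,dy .
\end{equation}
Here $\dot W$ is a space-time white noise and $0\le\varphi\in C_c^\infty(\R^d)$ is not identically zero. Put
\[
R(x)=\int_{\R^d}\varphi(x+y)\varphi(y)\,dy,\qquad u_\eps(t,x)=u\Big(\frac t{\eps^2},\frac x\eps\Big).
\]
The limiting field is the solution $\U$ of the Edwards--Wilkinson equation
\begin{equation}\label{e.ew}
\partial_t\U=\frac12\Delta\U+\nueff\dot W,\quad \U(0,\cdot)\equiv0,\qquad
\nueff^2=\int_{\R^d}R(y)\,\E_B\Big[e^{\frac12\beta^2\int_0^\infty R(y+B_r)dr}\Big]dy,
\end{equation}
where $\E_B$ averages over a standard Brownian motion $B$. We reprove the two theorems of \cite{DGRZ}.

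\begin{theorem}\label{t.kpz}
There is $\beta_0=\beta_0(d,\varphi)>0$ with the following property. If $\beta<\beta_0$, $t>0$ and $g\in C_c^\infty(\R^d)$, then, in distribution as $\eps\to0$,
\[
\frac1{\beta\eps^{(d-2)/2}}\int_{\R^d}\big(\log u_\eps(t,x)-\E[\log u_\eps(t,x)]\big)g(x)\,dx\Rightarrow\int_{\R^d}\U(t,x)g(x)\,dx .
\]
\end{theorem}

This is the case $f=\log$, $\sigma_f=1$ of the next statement. In it, $Z_\infty$ is the limit of the polymer partition function, a positive variable of mean one whose definition is recalled in Section~\ref{s.outline}.

\begin{theorem}\label{t.general}
Let $f\in C^1(0,\infty)$ satisfy $|f'(y)|\le M(y^p+y^{-p})$ for some $M,p>0$. There is $\beta_0=\beta_0(d,\varphi,p)>0$ such that, whenever $\beta<\beta_0$, $t>0$ and $g\in C_c^\infty(\R^d)$,
\begin{equation}\label{e.main}
\frac1{\beta\eps^{(d-2)/2}}\int_{\R^d}\big(f(u_\eps(t,x))-\E[f(u_\eps(t,x))]\big)g(x)\,dx\Rightarrow\sigma_f\int_{\R^d}\U(t,x)g(x)\,dx
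\end{equation}
as $\eps\to0$, with $\sigma_f=\E[f'(Z_\infty)Z_\infty]$.
\end{theorem}

The hypothesis is weaker than that of \cite{DGRZ}, where $f$ is $C^2$ and $f''$ obeys the same bound. With two more general Gaussian inequalities, the argument also covers every $\beta$ below
\[
\beta_{L^2}=\sup\Big\{\beta>0:\ \sup_{t>0}\E[u(t,0)^2]<\infty\Big\}.
\]

\begin{theorem}\label{t.L2}
If $f\in C^1(0,\infty)$ and $|f'(y)|\le M(1+y^{-p})$ for some $M,p>0$, then \eqref{e.main} holds for all $\beta<\beta_{L^2}$. In particular, one can take $\beta_0=\beta_{L^2}$ in Theorem~\ref{t.kpz}.
\end{theorem}

\subsection{The context}

The Edwards--Wilkinson limit at small $\beta$ was obtained by Gu, Ryzhik and Zeitouni \cite{GRZ} for $u$, and by Magnen and Unterberger \cite{MU} for the KPZ equation with a noise that is also smooth in time. The proof of Theorems~\ref{t.kpz} and~\ref{t.general} in \cite{DGRZ} finds the variance from the Clark--Ocone formula and estimates on Brownian bridges. It obtains Gaussianity from the second order Poincar\'e inequality, which leads to intersection estimates for up to eight paths, and negative moments from Gaussian concentration.

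For the logarithm, Theorem~\ref{t.L2} is due to Cosco, Nakajima and Nakashima \cite{CNN}, who also allow general initial data. They apply It\^o's formula to the logarithm of the partition function, and need a quantitative local limit theorem for the polymer, a concentration inequality, and fourth moment estimates for the It\^o correction. Lygkonis and Zygouras \cite{LZ} proved the lattice analogue using chaos expansions, the fourth moment theorem and a site-by-site martingale decomposition. Junk and Nakajima \cite{JN} showed that the lattice partition function and its logarithm have the same fluctuations even beyond $\beta_{L^2}$, again using a local limit theorem. Noise with long-range correlations is treated in \cite{GHL}.

Our proof of Theorems~\ref{t.kpz} and~\ref{t.general} takes no result from these papers. It uses the Feynman--Kac formula, basic facts on continuous martingales and the Malliavin derivative, and the first order Poincar\'e inequality. The only long-time Brownian estimate is the classical two-path bound \eqref{e.khas}. The price is that we get no rate of convergence.

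\subsection{Connection to the stochastic heat equation}

It is deduced in \cite{DGRZ}, from the limit theorem, that $\log u-u$ has negligible fluctuations. We go the other way: we show directly that $f(u)-\sigma_fu$ has negligible fluctuations, so that a central limit theorem is needed only for $u$, where it is easy. The first step asks only for an upper bound on a variance, and the Poincar\'e inequality is enough for that.

Informally, the reason is as follows. The derivative of a spatial average of $f(u)-\sigma_fu$ with respect to the noise is an average of $f'(u(t,x))-\sigma_f$ against a random kernel. The kernel is spread over many points $x$, and it biases the law of the noise by the factor $u(t,x)$. Hence the average is close to $\E[u(f'(u)-\sigma_f)]\approx0$. Stationarity makes this size-biasing an exact identity, \eqref{e.transport} below, and so we never need a long-time pointwise estimate on the kernel.

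Several ingredients come from earlier work. Freezing $f'$ at an intermediate time $K$ is an idea of \cite{DGRZ}; there $K$ is a power of $\eps^{-1}$, while here it stays fixed as $\eps\to0$. A reduction to a linear problem, by other means, underlies \cite{CSZ,LZ,JN}. The Poincar\'e inequality was used for tightness of the two-dimensional KPZ equation in \cite{CD}, and applying it to the difference between a quantity and its proxy is familiar in stochastic homogenization \cite{DGO}. The martingale approach to the linear equation is standard \cite{GRZ,CNN,DG}. The stopping time argument for the moments is a variant of one by Junk \cite{Junk}.

\subsection{Notation}

(i) We fix $t$, $g$ and $f$, and set $T=t/\eps^2$. The constant implicit in $a\les b$ depends only on $d,\varphi,\beta,t,g,f$. Integrals without a domain are over $\R^d$.

(ii) $G_s$ is the density of $B_s$, and $H=L^2(\R_+\times\R^d)$. We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$ and $\|\cdot\|$ for that of $L^2(\Omega\times\R^d)$.

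(iii) The probability space $(\Omega,\F,\Pb)$ is generated by $\dot W$, and $(\F_s)$ is its completed filtration. We take continuous versions of all $(\F_s)$-martingales and jointly measurable versions of all random fields.

(iv) $\theta_x$ is the spatial shift of the noise. A field $\xi$ is called \emph{stationary} if $\xi(x)=\xi(0)\circ\theta_x$.

\section{Outline of the proof}\label{s.outline}

For $0\le r<s$, the Feynman--Kac kernel of \eqref{e.she} is
\[
P_{r,s}(x,y)=G_{s-r}(y-x)\,\E_B\Big[e^{\beta\int_r^sV(\tau,x+B_{\tau-r})d\tau-\frac12\beta^2R(0)(s-r)}\,\Big|\,B_{s-r}=y-x\Big].
\]
It depends only on the noise during $[r,s]$, and the Markov property of $B$ gives the semigroup identity $\int P_{r,s}(x,z)P_{s,s'}(z,y)\,dz=P_{r,s'}(x,y)$. Its two marginals are the solution and the partition function:
\[
u(s,y)=\int P_{0,s}(x,y)\,dx,\qquad Z_{r,s}(x):=\int P_{r,s}(x,y)\,dy .
\]
We abbreviate $Z_s(x)=Z_{0,s}(x)$ and $Z_s=Z_s(0)$. By time reversal of the noise,
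\begin{equation}\label{e.reverse}
u(s,\cdot)\stackrel{\text{law}}{=}Z_s(\cdot)\qquad\text{for each fixed }s.
\end{equation}
The process $s\mapsto Z_s(x)$ is a positive martingale of mean one, and we call its limit $Z_\infty(x)$. Set
\begin{equation}\label{e.defeta}
\sigma_s=\E[f'(Z_s)Z_s],\qquad \eta_s(x)=f'(Z_s(x))-\sigma_s,\qquad\text{so that}\quad \E[\eta_s(0)Z_s]=0 .
\end{equation}
Theorem~\ref{t.general} follows from two statements, valid for $\beta<\beta_0$ with $\beta_0$ as in \eqref{e.beta0}.

\begin{proposition}\label{p.var}
Let $X_\eps=\int\big[f(Z_T(x/\eps))-\sigma_TZ_T(x/\eps)\big]g(x)\,dx$. Then, as $\eps\to0$,
\[
\eps^{-(d-2)}\Var[X_\eps]\to0 .
\]
\end{proposition}

\begin{proposition}\label{p.gauss}
As $\eps\to0$,
\[
L_\eps:=\frac1{\beta\eps^{(d-2)/2}}\int(u_\eps(t,x)-1)g(x)\,dx\Rightarrow\int\U(t,x)g(x)\,dx .
\]
\end{proposition}

Indeed, by \eqref{e.reverse} and Proposition~\ref{p.var}, the left side of \eqref{e.main} differs from $\sigma_TL_\eps$ by a term that tends to zero in $L^2(\Omega)$. Since $\sigma_T\to\sigma_f$ by \eqref{e.eta} below, Proposition~\ref{p.gauss} gives \eqref{e.main}.

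\subsection{Positive and negative moments}

The exponential weights of two paths $B^1,B^2$ have a product of mean $\exp(\beta^2\int R(B^1_\tau-B^2_\tau)d\tau)$. Running two independent Brownian motions backwards from $y$ and $0$, we therefore get, for measurable $c\ge0$,
\begin{equation}\label{e.two}
\E\iint P_{r,s}(x,y)P_{r,s}(x',0)\,c(x-x')\,dxdx'
=\E_B\Big[e^{\frac12\beta^2\int_0^{2(s-r)}R(y+B_\tau)d\tau}c(y+B_{2(s-r)})\Big].
\end{equation}
Let $\kappa=\frac12\sup_y\int_0^\infty(G_\tau*R)(y)\,d\tau$, which is finite because $d\ge3$. Expand the exponential into time-ordered integrals. By the Markov property the $n$th term has mean at most $(\kappa\beta^2)^n$, which gives Khasminskii's bound
\begin{equation}\label{e.khas}
\E[Z_s(y)Z_s(0)]\le\E_B\Big[e^{\frac12\beta^2\int_0^\infty R(y+B_\tau)d\tau}\Big]\le\frac1{1-\kappa\beta^2}\qquad\text{if }\kappa\beta^2<1 .
\end{equation}
In that case $Z_s\to Z_\infty$ in $L^2(\Omega)$, and \eqref{e.two} with $c\equiv1$ shows that
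\begin{equation}\label{e.nu}
\nueff^2=\int R(y)\,\E[Z_\infty(y)Z_\infty(0)]\,dy .
\end{equation}
In Appendix~\ref{s.moments} we derive the following from \eqref{e.khas} alone.

\begin{proposition}\label{p.moments}
Let $Z^*=\sup_{s\ge0}\max(Z_s,1/Z_s)$ and $q\ge1$. If $\kappa\beta^2<(1+2^{q+2})^{-1}$, then $Z^*\in L^q(\Omega)$.
\end{proposition}

Until the end of Section~\ref{s.gauss} we assume that
\begin{equation}\label{e.beta0}
\beta<\beta_0:=\big(\kappa(1+2^{4p+5})\big)^{-1/2},\qquad\text{so that}\quad Z^*\in L^{4p+3}(\Omega).
\end{equation}
Then $Z_\infty>0$, and the bound on $f'$ and dominated convergence give
\begin{equation}\label{e.eta}
\sup_s|\eta_s(0)|\les(Z^*)^p,\qquad \lim_{s\to\infty}\sigma_s=\sigma_f,\qquad \lim_{s\to\infty}\eta_s(0)=f'(Z_\infty)-\sigma_f\quad\text{a.s.}
\end{equation}

\subsection{The Poincar\'e inequality}

Let $D$ be the Malliavin derivative and $\mathbb D^{1,2}$ its domain in $L^2(\Omega)$; see \cite[Section~1.2]{Nualart}. The Gaussian Poincar\'e inequality states that $\Var[F]\le\E[\|DF\|_H^2]$ for $F\in\mathbb D^{1,2}$. For $0<s<T$, let
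\[
k_s(x,z)=P_{0,s}(x,z)Z_{s,T}(z)
\]
be the weight of the paths from $x$ that are at $z$ at time $s$. By Lemma~\ref{l.chain},
\[
D_{s,y}X_\eps=\beta\eps^d\int\varphi(z-y)J_s(z)\,dz,\qquad J_s(z)=\int g(\eps x)\eta_T(x)k_s(x,z)\,dx .
\]
Write $g_x$ for the function $g(\cdot+\eps x)$, and define a seminorm on stationary fields by
\[
N_{\eps,s}(\eta)=\Big\|\int g_x\,\eta(x)k_s(x,0)\,dx\Big\| .
\]
Shifting the noise by $z$ shows that $J_s(z)$ has the law of $\int g_x(\eps z)\eta_T(x)k_s(x,0)\,dx$, so $\eps^d\|J_s\|^2=N_{\eps,s}(\eta_T)^2$. The Poincar\'e inequality and Young's convolution inequality now yield
\begin{equation}\label{e.poincare}
\eps^{-(d-2)}\Var[X_\eps]\le\beta^2\|\varphi\|_1^2\,\eps^{d+2}\int_0^T\|J_s\|^2ds
=\beta^2\|\varphi\|_1^2\int_0^tN_{\eps,\tau/\eps^2}(\eta_T)^2\,d\tau .
\end{equation}
We will split $\eta_T=(\eta_T-\eta_K)+\eta_K$, and let first $\eps\to0$ and then $K\to\infty$.

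\section{Vanishing of the variance}\label{s.var}

Let $k\ge0$ be a random kernel with $k(x+a,z+a)=k(x,z)\circ\theta_a$, such as $k_s$ or $P_{0,K}$, and let $\xi$ be stationary. Shifting the noise by $x$ gives $\E[\xi(x)k(x,0)]=\E[\xi(0)k(0,-x)]$. Integrating in $x$, we obtain the mass transport identity
\begin{equation}\label{e.transport}
\E\int\xi(x)k(x,0)\,dx=\E\Big[\xi(0)\int k(0,z)\,dz\Big],
\end{equation}
provided that $\xi\ge0$ or that one side converges absolutely. We use it once for each of the two terms.

\subsection{The analysis of $\eta_T-\eta_K$}

\begin{lemma}\label{l.bound}
For every stationary field $\eta$, $\eps>0$ and $s\in(0,T)$,
\[
N_{\eps,s}(\eta)^4\les\E[Z_T\,\eta(0)^4].
\]
\end{lemma}

\begin{proof}
The marginals of $k_s$ are
\[
\int k_s(0,z)\,dz=Z_T,\qquad w:=\int k_s(x,0)\,dx=u(s,0)Z_{s,T}(0).
\]
The two factors of $w$ are independent, so $\E[w^3]=\E[Z_s^3]\,\E[Z_{T-s}^3]\les1$. By Minkowski's inequality in $L^2(\R^d)$ and two applications of the Cauchy--Schwarz inequality,
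\begin{equation}\label{e.schur}
\begin{aligned}
N_{\eps,s}(\eta)^2&\les\E\Big[\Big(\int|\eta(x)|k_s(x,0)\,dx\Big)^2\Big]
\le\E\int w\,\eta(x)^2k_s(x,0)\,dx\\
&\le\Big(\E\int w^2k_s(x,0)\,dx\Big)^{1/2}\Big(\E\int\eta(x)^4k_s(x,0)\,dx\Big)^{1/2}.
\end{aligned}
\end{equation}
In the last line, the first expectation is $\E[w^3]$, and the second is $\E[Z_T\,\eta(0)^4]$ by \eqref{e.transport}.
\end{proof}

\subsection{The analysis of $\eta_K$}

\begin{lemma}\label{l.local}
For fixed $K>0$ and $\tau\in(0,t)$, we have $N_{\eps,\tau/\eps^2}(\eta_K)\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Consider the stationary $\F_K$-measurable fields
\[
\chi(y)=\int\eta_K(x)P_{0,K}(x,y)\,dx,\qquad \zeta(y)=\int|x-y|\,|\eta_K(x)|P_{0,K}(x,y)\,dx,
\]
which do not depend on $\eps$. They are square integrable by the Minkowski and H\"older inequalities, since $\eta_K(0)\in L^4(\Omega)$ and, by Jensen's inequality, $\E[P_{0,K}(x,y)^4]\le e^{6\beta^2R(0)K}G_K(x-y)^4$. By \eqref{e.transport} and \eqref{e.defeta},
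\[
\E[\chi(0)]=\E[\eta_K(0)Z_K]=0 .
\]
Hence the bounded function $c(y)=|\E[\chi(y)\chi(0)]|$ vanishes at infinity, by Lemma~\ref{l.mixing}(i).

Let $s=\tau/\eps^2>K$ and $\ell(y)=P_{K,s}(y,0)Z_{s,T}(0)$. Then $\ell$ is independent of $\F_K$, and $k_s(x,0)=\int P_{0,K}(x,y)\ell(y)\,dy$. Insert this in the definition of $N_{\eps,s}$ and replace $g_x$ by $g_y$. As $\|g_x-g_y\|_2\le\eps|x-y|\,\|\nabla g\|_2$, we get
\[
N_{\eps,s}(\eta_K)^2\les\Big\|\int g_y\,\chi(y)\ell(y)\,dy\Big\|^2+\eps^2\,\E\Big[\Big(\int\zeta(y)\ell(y)\,dy\Big)^2\Big].
\]
Expand both squares, and use independence and $|\langle g_y,g_{y'}\rangle|\le\|g\|_2^2$. Together with \eqref{e.two}, this gives
\[
\begin{aligned}
N_{\eps,s}(\eta_K)^2&\les\iint\big(c(y-y')+\eps^2\E[\zeta(0)^2]\big)\,\E[\ell(y)\ell(y')]\,dydy'\\
&\le\E[Z_\infty^2]\;\E_B\Big[e^{\frac12\beta^2\int_0^\infty R(B_r)dr}\big(c(B_{2(s-K)})+\eps^2\E[\zeta(0)^2]\big)\Big].
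\end{aligned}
\]
The exponential is integrable by \eqref{e.khas}, and $|B_{2(s-K)}|\to\infty$ almost surely as $\eps\to0$. The right side therefore tends to zero by dominated convergence.
\end{proof}

\subsection{Proof of Proposition~\ref{p.var}}\label{s.conclude}

By the two lemmas, for every $\tau\in(0,t)$ and $K>0$,
\[
\limsup_{\eps\to0}N_{\eps,\tau/\eps^2}(\eta_T)^4\les\limsup_{T\to\infty}\E\big[Z_T(\eta_T(0)-\eta_K(0))^4\big].
\]
By \eqref{e.eta}, the variable inside the expectation is $\les(Z^*)^{4p+1}$ and tends to zero almost surely as $K,T\to\infty$. So the left side is zero. Lemma~\ref{l.bound} and \eqref{e.eta} also show that the integrand on the right of \eqref{e.poincare} is bounded uniformly in $\eps$ and $\tau$. Its integral thus tends to zero. \qed

\section{Gaussianity}\label{s.gauss}

Here we prove Proposition~\ref{p.gauss}. Let $\gamma_\tau=G_{t-\tau}*g$. The variable $\int\U(t,x)g(x)\,dx$ is a centered Gaussian with variance $\Sigma^2=\nueff^2\int_0^t\|\gamma_\tau\|_2^2\,d\tau$. Testing the mild form of \eqref{e.she} against $g(\eps\,\cdot)$ gives
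\[
L_\eps=\eps^{1+d/2}\int_0^T\!\!\int\Big(\int\gamma_{\eps^2s}(\eps z)u(s,z)\varphi(z-y)\,dz\Big)dW(s,y).
\]
This is the terminal value of a continuous martingale whose total quadratic variation is
\[
Q_\eps=\int_0^t\!\!\int R(y)S_\eps(\tau,y)\,dyd\tau,\qquad
S_\eps(\tau,y)=\int\gamma_\tau(x)\gamma_\tau(x+\eps y)\,u\Big(\frac\tau{\eps^2},\frac x\eps\Big)u\Big(\frac\tau{\eps^2},\frac x\eps+y\Big)dx .
\]
We claim that, for fixed $\tau\in(0,t)$ and $y\in\R^d$,
\begin{equation}\label{e.lln}
S_\eps(\tau,y)\to\|\gamma_\tau\|_2^2\,\E[Z_\infty(0)Z_\infty(y)]\qquad\text{in }L^1(\Omega).
\end{equation}
The limit is deterministic, so \eqref{e.reverse} allows us to substitute $Z_{\tau/\eps^2}(\cdot)$ for $u(\tau/\eps^2,\cdot)$. We may then replace $Z_{\tau/\eps^2}$ by $Z_\infty$, and $\gamma_\tau(x+\eps y)$ by $\gamma_\tau(x)$: by the Cauchy--Schwarz inequality, the error in $L^1(\Omega)$ is
\[
\les\E[(Z_{\tau/\eps^2}-Z_\infty)^2]^{1/2}+\eps|y|\to0 .
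\]
What remains is $\int\gamma_\tau(x)^2\xi(x/\eps)\,dx$, where $\xi(x)=Z_\infty(x)Z_\infty(x+y)$ is stationary and integrable. Lemma~\ref{l.mixing}(ii) proves \eqref{e.lln}.

Since $\E|S_\eps(\tau,y)|\le\|g\|_2^2\,\E[Z_\infty^2]$, we can integrate \eqref{e.lln}, and \eqref{e.nu} gives $Q_\eps\to\Sigma^2$ in $L^1(\Omega)$. By the Dambis--Dubins--Schwarz theorem \cite[Section~V.1]{RY}, $L_\eps=b^\eps(Q_\eps)$ for a standard one-dimensional Brownian motion $b^\eps$, possibly on a larger space. The law of $b^\eps$ does not depend on $\eps$, so path continuity gives $b^\eps(Q_\eps)-b^\eps(\Sigma^2)\to0$ in probability. As $b^\eps(\Sigma^2)$ is a centered Gaussian with variance $\Sigma^2$, the proposition follows. \qed

\section{Proof of Theorem~\ref{t.L2}}

This section plays no role in Theorems~\ref{t.kpz} and~\ref{t.general}. Let $\beta<\beta'<\beta_{L^2}$. By \eqref{e.two}, $\sup_s\E[Z_s^2]=\E_B[\exp(\frac12\beta^2\int_0^\infty R(B_r)dr)]$. This is increasing in $\beta$, hence finite at $\beta$ and $\beta'$, and it takes the place of \eqref{e.khas}. To replace Proposition~\ref{p.moments}, we use two known arguments.

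The first is hypercontractivity, as in \cite{CSZ,LZ}. For $\rho\in(0,1)$, the operator that multiplies the $n$th Wiener chaos by $\rho^n$ is a contraction from $L^2(\Omega)$ to $L^{1+\rho^{-2}}(\Omega)$ \cite[Theorem~1.4.1]{Nualart}. For $\rho=\beta/\beta'$, it maps the exponential weight of each path at coupling $\beta'$ to its weight at coupling $\beta$. Thus $\sup_s\E[Z_s^{2+\delta}]<\infty$, with $\delta=\rho^{-2}-1>0$.

The second is Gaussian convexity, applied as in \cite{LX} and \cite[Proposition~2.4]{CNZ}. By \cite[Theorem~1]{Chen}, if $F$ is a convex Lipschitz function of a finite standard Gaussian vector, then $\Phi(\lambda)=\lambda^{-1}\log\E[e^{\lambda F}]$, with $\Phi(0)=\E[F]$, is convex on $\R$. Take an orthonormal basis $(e_i)$ of $H$ and define $F$ by
\[
e^F=\E[Z_s\,|\,W(e_1),\dots,W(e_n)]=\E_B\Big[\exp\sum_{i\le n}\big(a_iW(e_i)-\tfrac12a_i^2\big)\Big].
\]
Here $a_i=a_i(B)$ and $\sum_ia_i^2\le\beta^2R(0)s$. So $F$ is Lipschitz, and it is convex by H\"older's inequality. As $\Phi(1)=0$, convexity gives $\Phi(-q)+(q+1)\Phi(2)\ge0$ for $q>0$. Therefore $\E[e^{-qF}]\le\E[Z_s^2]^{q(q+1)/2}$. By Fatou's lemma as $n\to\infty$, the same bound holds for $\E[Z_s^{-q}]$.

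Doob's inequality for the submartingales $Z_s$ and $1/Z_s$ now shows that $\sup_sZ_s\in L^{2+\delta}(\Omega)$ and that $\sup_s1/Z_s$ has all moments. Consequently $\sup_s|\eta_s(0)|$ has all moments, and the two limits in \eqref{e.eta} hold. Lemma~\ref{l.chain} holds with the dominating function $y+y^{-p}$. In the last step of \eqref{e.schur}, use H\"older's inequality with exponents $1+\delta$ and $m=1+1/\delta$. Since $\E[w^{2+\delta}]\les1$, this gives
\[
N_{\eps,s}(\eta)^{2m}\les\E[Z_T|\eta(0)|^{2m}].
\]
Section~\ref{s.conclude} then applies with $2m$ in place of $4$ and the integrable majorant $\sup_sZ_s\cdot\sup_s|\eta_s(0)|^{2m}$. Lemma~\ref{l.local} and Section~\ref{s.gauss} need no change. \qed

\appendix

\section{Auxiliary lemmas}

\begin{lemma}\label{l.chain}
The variable $f(Z_T(x))-\sigma_TZ_T(x)$ lies in $\mathbb D^{1,2}$, with a norm independent of $x$. Its derivative at $(s,y)$ vanishes for $s>T$, and for $s<T$ it equals
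\[
\beta\,\eta_T(x)\int k_s(x,z)\varphi(z-y)\,dz .
\]
\end{lemma}

\begin{proof}
For a fixed path, $\int_0^TV(s,x+B_s)\,ds$ is the Wiener integral of $\mathbf 1_{s<T}\,\varphi(x+B_s-y)$, a function of $H$-norm $\sqrt{R(0)T}$. Differentiating its exponential and averaging over $B$, we find
\[
D_{s,y}Z_T(x)=\beta\,\mathbf 1_{s<T}\int k_s(x,z)\varphi(z-y)\,dz,\qquad \|DZ_T(x)\|_H\le\beta\sqrt{R(0)T}\,Z_T(x).
\]
Define $f_n$ by $f_n(1)=f(1)$ and $f_n'=\psi_nf'$, where $\psi_n\in C_c(0,\infty)$ and $0\le\psi_n\uparrow1$. The chain rule applies to $f_n$, whose derivative is bounded. Moreover $|f_n(y)|+y|f_n'(y)|\les\max(y,1/y)^{p+1}$, which is square integrable at $y=Z_T(x)$. Dominated convergence and the closedness of $D$ give $Df(Z_T(x))=f'(Z_T(x))DZ_T(x)$. The norm is independent of $x$ by stationarity.
\end{proof}

\begin{lemma}\label{l.mixing}
Let $\xi$ be a stationary field.

(i) If $\xi(0)\in L^2(\Omega)$, then $\E[\xi(x)\xi(0)]\to\E[\xi(0)]^2$ as $|x|\to\infty$.

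(ii) If $\xi(0)\in L^1(\Omega)$ and $\psi\in L^1(\R^d)$, then $\int\psi(x)\xi(x/\eps)\,dx\to\E[\xi(0)]\int\psi$ in $L^1(\Omega)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Claim (i) is stable under $L^2$ limits of $\xi(0)$, and claim (ii) under $L^1$ limits. By martingale convergence and truncation, we may thus assume that $\xi(0)$ is bounded and depends only on the noise in $\R_+\times\{|y|\le n\}$. Then $\xi(x)$ and $\xi(x')$ are independent for $|x-x'|>2n$, which proves (i). The variance of the integral in (ii) is at most a constant times $\iint|\psi(x)\psi(x')|\mathbf 1_{|x-x'|\le2n\eps}\,dxdx'$, which tends to zero.
\end{proof}

\section{Moments of $Z^*$}\label{s.moments}

We prove Proposition~\ref{p.moments}. Let $v=\kappa\beta^2/(1-\kappa\beta^2)$, so that $v<2^{-q-2}$. For $0<r<s$ we have $Z_s=\int P_{0,r}(0,y)Z_{r,s}(y)\,dy$. The field $Z_{r,s}$ is independent of $\F_r$, and $\E[Z_{r,s}(y)Z_{r,s}(y')]\le1+v$ by \eqref{e.khas}. Squaring, conditioning and letting $s\to\infty$ gives
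\begin{equation}\label{e.conditional}
\E[Z_\infty^2\,|\,\F_r]\le(1+v)Z_r^2 .
\end{equation}
Both sides are continuous in $r$. Hence \eqref{e.conditional} holds almost surely for all $r$ at once, and so at stopping times. Define
\[
\tau_0=0,\qquad\tau_{n+1}=\inf\big\{s>\tau_n:\ |Z_s-Z_{\tau_n}|\ge\tfrac12Z_{\tau_n}\big\},
\]
with $\inf\emptyset=\infty$. By continuity, $2^{-n}\le Z_s\le2^n$ for $s\le\tau_n$. On $\{\tau_n<\infty\}$, optional stopping and \eqref{e.conditional} give
\[
\tfrac14Z_{\tau_n}^2\,\Pb[\tau_{n+1}<\infty\,|\,\F_{\tau_n}]
\le\E[(Z_{\tau_{n+1}}-Z_{\tau_n})^2\,|\,\F_{\tau_n}]
\le\E[Z_\infty^2\,|\,\F_{\tau_n}]-Z_{\tau_n}^2\le vZ_{\tau_n}^2 .
\]
It follows that $\Pb[Z^*>2^n]\le\Pb[\tau_n<\infty]\le(4v)^n$. Since $2^q\cdot4v<1$, we conclude that $\E[(Z^*)^q]<\infty$. \qed

\end{document}
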